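\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e_1}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Flocking with short-range alignment]{Optimal rates in flocking hydrodynamics\\with short-range alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{92D25, 35Q35, 35B40}
\keywords{flocking, short-range alignment, decay rates, critical thresholds, mean-field limit.}

\begin{abstract}
How fast does a Cucker--Smale flock align when agents see only their near neighbors? We settle this question on the circle, for influence functions which are only assumed positive near the origin. The velocity diameter of \emph{every} solution (agent-based, kinetic or hydrodynamic) decays like $1/t$, with a constant independent of the number of agents, and this rate is optimal. The previous uniform rate, for strong hydrodynamic solutions, was $(\ln t/t)^{1/5}$. For sub-critical data without vacuum we prove that alignment is exponentially fast, whatever the size of the data. Both results extend to unidirectional flows in any dimension. They yield an open set of large multi-dimensional data which flock, and a mean-field limit which is uniform in time.
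\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Euler alignment system on the torus $\T^n=\R^n/\mathbb Z^n$,
\begin{subequations}\label{eq:euler}
\begin{align}
\rho_t+\operatorname{div}(\rho\bu)&=0,\\
\bu_t+\bu\cdot\nabla\bu&=\int_{\T^n}\phi(x-z)\big(\bu(z)-\bu(x)\big)\rho(z)\,dz,
\end{align}
\end{subequations}
with total mass one. It is the macroscopic form of the Cucker--Smale model \cite{CS}. We treat the two together by labeling the agents with points $a$ of a probability space $(\Omega,\mu)$:
\begin{equation}\label{eq:lag}
\dot x(a)=\bv(a),\qquad
\dot\bv(a)=\int_\Omega\phi\big(x(a)-x(b)\big)\big(\bv(b)-\bv(a)\big)\,d\mu(b).
\end{equation}
A finite $\Omega$ gives the agent-based model with arbitrary masses. If $\mu$ is an initial distribution in phase space, then \eqref{eq:lag} are the characteristics of the kinetic model. The choice $\Omega=\T^n$, $d\mu=\rho_0\,da$, $x(a,0)=a$ gives the particle paths of \eqref{eq:euler}. Alignment is measured by the velocity diameter
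\[
V(t):=\sup_{a,b\in\Omega}|\bv(a,t)-\bv(b,t)|,\qquad V_0:=V(0).
\]

What is known about the decay of $V$ depends on the range of the influence function $\phi$. We distinguish three settings.

\textit{\#1. Global communication.} If $\phi$ is positive on the whole torus, or has a heavy tail on $\R^n$, then $V$ decays exponentially \cite{CS,HL,MT}. Tadmor and Tan \cite{TT} proved this for \eqref{eq:euler} by estimating the \emph{overlap} between the weights with which two agents average their neighbors. They then inserted the decay of $V$ in a Riccati equation for $\nabla\bu$, and obtained critical thresholds for global regularity. In one dimension the sharp threshold is $u_0'+\phi*\rho_0\ge0$ \cite{CCTT}. It persists for unidirectional flows \cite{LeS}; see \cite{AL,TX} for recent work on these flows.

\textit{\#2. Short range, with an assumption on the density.} If $\phi$ has small support, the weights of distant agents do not overlap. One can still prove alignment if the density is assumed not to thin out, or to stay close to uniform \cite{MPT,ST}.

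\textit{\#3. Short range, unconditionally.} On the circle, two groups with different velocities must eventually meet. Dietert and Shvydkoy \cite{DS} turned this observation into the bound $O(\ln t/t)$ for the velocity variance, uniformly in the number of agents. Leslie and Shvydkoy \cite{LS} deduced $V(t)\lesssim(\ln t/t)^{1/5}$ on the support of strong solutions of \eqref{eq:euler}. To our knowledge these are the best rates available. They leave open the true rate, and whether the fast alignment of \#1 survives for large data.

We answer both questions. Throughout, $\phi\in C^1(\T^n)$ is even and, for some $\lambda,\Lambda>0$ and $0<r_0\le\frac12$,
\begin{equation}\label{eq:H}\tag{H}
0\le\phi\le\Lambda,\qquad \phi(x)\ge\lambda\quad\text{for }|x|\le r_0 .
\end{equation}
Theorem \ref{thm:rate} gives $V(t)\lesssim1/t$ for all solutions in one dimension, and for unidirectional flows in higher dimensions. Proposition \ref{prop:sharp} shows that this is optimal. Theorem \ref{thm:fast} upgrades it to exponential decay for sub-critical data without vacuum.

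The proofs follow the two-step plan of \cite{TT}: first contract the velocity diameter by overlap, then control the gradient by a Riccati majorant. The difficulty is that overlap is now available only inside small cells, whose masses may be arbitrarily disparate. We overcome it with two new ingredients. The first is a positivity estimate which treats the cells in order of decreasing mass, with a constant independent of the masses (lemma \ref{lem:key}). The second is that this estimate can be iterated on \emph{time averages} of the velocity, which obey alignment equations of their own (section \ref{sec:avg}). The latter rests on the known first-order form of one-dimensional alignment \cite{CCTT,HKPZ,LeS}.

Section \ref{sec:results} contains the statements. The linear estimates are proved in section \ref{sec:linear}, the optimal rate in section \ref{sec:rate}, and fast alignment with its consequences in section \ref{sec:fast}.

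\section{Statement of main results}\label{sec:results}

Initial velocities are always bounded. Then \eqref{eq:lag} has a unique global solution, which is $C^1$ in time with values in the bounded measurable functions of $a$. The mean velocity $\bar\bv=\int\bv\,d\mu$ is conserved, and $V$ is non-increasing.

We fix a grid once and for all. Let $1/s$ be the smallest integer for which $s\sqrt n\le r_0/8$, and split $\T^n$ into $K=s^{-n}$ half-open cubes $Q_1,\dots,Q_K$ of side $s$. Two cubes are \emph{neighbors} if their closures meet; each cube is its own neighbor. Points in neighboring cubes are at most $r_0/4$ apart.

\subsection{The optimal rate of alignment}
Write $x=(x_1,y)\in\T\times\T^{n-1}$. A solution is \emph{unidirectional} if $\bv=v\be$ with $v$ scalar. This form is preserved by \eqref{eq:lag}, and then $y(a)$ does not depend on time. A \emph{column} is the union of all the cubes which have the same projection on $\T^{n-1}$. We assume that
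\begin{equation}\label{eq:T}\tag{T}
\text{each column carries a mass at least }\nu>0 .
\end{equation}
If $n=1$, every solution is unidirectional and \eqref{eq:T} holds with $\nu=1$. If $n\ge2$, some such condition is needed, since two distant parallel streams never interact.

\begin{thm}[Unconditional alignment]\label{thm:rate}
Assume \eqref{eq:H}. There are $C,\kappa>0$, depending only on $n,\lambda,\Lambda,r_0,\nu$, such that every unidirectional solution of \eqref{eq:lag} which obeys \eqref{eq:T} satisfies
\[
V(t)\le\frac Ct+CV_0\,e^{-\kappa t},\qquad t>0 .
\]
In particular, for $n=1$ this holds for all solutions, with constants which depend only on $\phi$.
\end{thm}

\begin{prop}[Optimality]\label{prop:sharp}
Let $n=1$ and suppose that $\phi$ vanishes on some interval. There is $c>0$ such that for each large $t$ one can find a solution with $V_0\le1$ and $V(t)\ge c/t$. It can be taken to be a two-agent solution, or a global strong solution of \eqref{eq:euler} with smooth data.
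\end{prop}

\begin{rem}
Theorem \ref{thm:rate} controls every agent, however light, and also the velocity inside the vacuum. This is the main point. The one-dimensional dynamics is a gradient flow of a convex energy, cf.\ \cite{PP}, and the smoothing estimate for such flows \cite{Br} can be used to bound $\bv-\bar\bv$ in $L^2(\mu)$. But such a bound says little about groups of small mass.
\end{rem}

\subsection{Fast alignment for sub-critical non-vacuum data}
Let $\rho_0\ge0$ be continuous and $\bu_0\in C^1$. We say that \eqref{eq:euler} has a \emph{strong solution} as long as $a\mapsto x(a,t)$ is a diffeomorphism of $\T^n$. Then $\bu(x(a,t),t)=\bv(a,t)$ is $C^1$, and $\rho$ is the push-forward of $\rho_0$. For unidirectional data $\bu_0=u_0\be$, set
\[
e_0:=\partial_1u_0+\phi*\rho_0 .
\]
The strong solution is global if and only if $e_0\ge0$ \cite{CCTT,LeS}.

\begin{thm}[Fast alignment]\label{thm:fast}
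Assume \eqref{eq:H}, and let $\bu_0=u_0\be$, $\rho_0>0$ and $e_0\ge0$. Then
\[
V(t)\le Ce^{-\kappa t},\qquad t\ge0,
\]
where $C$ depends on the data, and $\kappa>0$ depends only on $n$, $\phi$ and $Q:=\max e_0/\rho_0$. If $e_0>0$, then $\|\nabla\bu(t)\|_{L^\infty}$ decays exponentially as well, and $\rho(\cdot+t\bar\bv,t)$ converges uniformly to a positive continuous profile.
\end{thm}

\begin{rem}
No smallness is required of $u_0$, of $Q$, or of the oscillation of $\rho_0$. The strict inequality in the second part cannot be dropped: the proof shows that the density is unbounded along any path on which $e_0=0$.
\end{rem}

\subsection{General flows and large crowds}
The first consequence concerns flows which need not be unidirectional.

\begin{cor}[An open set of large data]\label{cor:open}
Let $(\rho_0,u_0\be)$ be as in theorem \ref{thm:fast}, with $e_0>0$. There is $\delta>0$ such that all data with
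\[
\|\tilde\rho_0-\rho_0\|_{L^1}+\|\tilde\bu_0-u_0\be\|_{C^1}\le\delta
\]
generate a global strong solution of \eqref{eq:euler}, whose velocity diameter and velocity gradient decay exponentially.
\end{cor}

The second concerns the passage from agents to the continuum. Let $f_t$ denote the law of $(x,\bv)$ under $\mu$, in the frame moving with the mean velocity, and let $W_1$ be the $1$-Wasserstein distance.

\begin{cor}[Uniform-in-time mean-field limit]\label{cor:mf}
Let $f_t$ correspond to a solution as in theorem \ref{thm:fast}. Let $f^N_t$ correspond to unidirectional solutions of \eqref{eq:lag} with uniformly bounded initial velocities, and suppose that $W_1(f_0^N,f_0)\to0$. Then for all large $N$ we have $V^N(t)\le Ce^{-\kappa t}$, with $C,\kappa>0$ independent of $N$, and
\[
\lim_{N\to\infty}\ \sup_{t\ge0}W_1(f^N_t,f_t)=0 .
\]
\end{cor}

\begin{rem}
For uniform-in-time limits under long-range communication, see \cite{HKZ,CCT}. We make no claim about multi-dimensional data far from the unidirectional class, nor about non-symmetric weights as in \cite{MT}.
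\end{rem}

\section{Decay estimates for linear alignment}\label{sec:linear}

\subsection{General considerations}
In this section $w(a,t)$ is a scalar solution of
\begin{equation}\label{eq:lin}
\dot w(a)=\int_\Omega k(a,b,t)\big(w(b)-w(a)\big)\,d\mu(b),\qquad 0\le k\le\Lambda,
\end{equation}
of class $C^1$ in time for the supremum norm. By the maximum principle, $\inf_aw$ is non-decreasing and $\sup_aw$ is non-increasing. If $k$ is symmetric in $(a,b)$ and $G\in C^1$ is convex, then
\[
\frac d{dt}\int G(w)\,d\mu=-\frac12\iint k\,\big(G'(w(a))-G'(w(b))\big)\big(w(a)-w(b)\big)\,d\mu\,d\mu\le0 .
\]
By approximation, $\int G(w)\,d\mu$ is non-increasing for every convex $G$.

When all cells have a definite mass, the overlap argument of \cite{MT,TT} can be run along a chain of cells.

\begin{lem}[Cells of definite mass]\label{lem:chain}
Let $\Omega$ be partitioned into sets $\mathcal C_1,\dots,\mathcal C_K$ of mass at least $m>0$, which are the vertices of a connected graph. Suppose that on $[0,T]$ we have $k\ge\lambda$ on $\mathcal C_i\times\mathcal C_j$ whenever $i,j$ are equal or adjacent. Then
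\[
\osc w(t)\le C_0e^{-\kappa t}\osc w(0),\qquad 0\le t\le T,
\]
where $C_0\ge1$ and $\kappa>0$ depend only on $K,m,\lambda,\Lambda$.
\end{lem}

\begin{proof}
Let $w\ge0$ be a solution and $g=e^{\Lambda t}w$. Denote by $\bar g_j$ the mean of $g$ over $\mathcal C_j$. Then $\dot g(a)\ge\lambda m\,\bar g_j\ge0$ for $a\in\mathcal C_i$, if $i,j$ are equal or adjacent. Every cell is reached from $\mathcal C_1$ in exactly $K$ such steps. Integrating $K$ times gives
\[
\inf_aw(a,1)\ge\eta\,\bar g_1(0),\qquad \eta:=e^{-\Lambda}\frac{(\lambda m)^K}{K!}\in(0,1).
\]
For a general solution, apply this to $\sup w(0)-w$ and to $w-\inf w(0)$, and add. We get $\osc w(1)\le(1-\eta)\osc w(0)$, and we iterate.
\end{proof}

\subsection{Cells of arbitrary mass}
The next lemma is the core of the paper. It converts positivity on average in time into pointwise positivity. Nothing is assumed about the masses or about links between different cells, and the constant does not depend on $\tau$.

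\begin{lem}[From time averages to pointwise bounds]\label{lem:key}
Let $\Omega$ be partitioned into measurable sets $\mathcal C_1,\dots,\mathcal C_K$, and let $\tau>0$. Suppose that on $[0,K\tau]$ the kernel $k$ is symmetric and $k\ge\lambda$ on each $\mathcal C_j\times\mathcal C_j$. If $w\ge0$ solves \eqref{eq:lin}, then
\[
\inf_aw(a,K\tau)\ge c\,\min_{1\le j\le K}\ \inf_a\frac1\tau\int_{(j-1)\tau}^{j\tau}w(a,t)\,dt,
\]
where $c\in(0,1)$ depends only on $K$ and $\Lambda/\lambda$.
\end{lem}

\begin{proof}
By homogeneity we may assume that all the time averages on the right are at least $1$. Order the cells so that $\mu(\mathcal C_1)\ge\dots\ge\mu(\mathcal C_K)$, and put
\[
\beta:=K\Lambda/\lambda\ge1,\qquad
\theta:=\min\big\{e^{-\beta K},\ (1+\beta)^{-1}(2\beta)^{-2K}\big\}.
\]
We show by induction on $j$ that
\begin{equation}\label{eq:ind}
w\ge\theta^j\quad\text{on }(\mathcal C_1\cup\dots\cup\mathcal C_j)\times[j\tau,K\tau].
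\end{equation}
The case $j=K$ is the lemma.

Fix $j$ and consider times $t\in[(j-1)\tau,K\tau]$. Write $\mathcal C=\mathcal C_j$, $m=\mu(\mathcal C)$ and $\sigma=\theta^{j-1}\le1$. Let $\mathcal H$ be the union of the preceding cells, which is empty if $j=1$. By induction $w\ge\sigma$ on $\mathcal H$, and by the ordering $\mu(\Omega\setminus\mathcal H)\le Km$. At a point where $w(a)\le\sigma$, the set $\mathcal H$ contributes a non-negative amount to \eqref{eq:lin}. Hence
\begin{equation}\label{eq:basic}
\dot w(a)\ge\lambda m\big(\bar w-\beta w(a)\big)\qquad\text{whenever }a\in\mathcal C\text{ and }w(a)\le\sigma .
\end{equation}
Here $\bar w$ is the mean of $w$ over $\mathcal C$, and $\bar w:=0$ if $m=0$. We must show that $w\ge\theta\sigma$ on $\mathcal C\times[j\tau,K\tau]$.

\emph{Step 1: a light cell.} Suppose that $\lambda m\tau\le1$. Each $a\in\mathcal C$ has $w(a)\ge1\ge\sigma$ at some time in $[(j-1)\tau,j\tau]$. By \eqref{eq:basic}, $\dot w(a)\ge-\beta w(a)/\tau$ whenever $w(a)\le\sigma$. So $w(a)\ge\sigma e^{-\beta K}$ from that time on, as required.

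\emph{Step 2: a heavy cell becomes positive.} From now on $\lambda m\tau>1$. Let $\zeta$ solve $\dot\zeta=\lambda m(\bar w-\beta\zeta)$ with $\zeta((j-1)\tau)=0$, and let $Z$ be its maximum on $[(j-1)\tau,j\tau]$. The integral of $\bar w$ over this interval is at least $\tau$, so
\[
Z(1+\beta\lambda m\tau)\ge\lambda m\tau,\qquad\text{and hence}\qquad Z\ge\frac1{1+\beta}.
\]
Let $t_0\le j\tau$ be the first time at which $\zeta=\ell_0:=\sigma/(1+\beta)$. Up to that time $\zeta\le\sigma$, and comparison with \eqref{eq:basic} gives $w\ge\zeta$ on $\mathcal C$. Thus the continuous function $\underline w(t):=\inf_{\mathcal C}w(\cdot,t)$ satisfies $\underline w(t_0)\ge\ell_0$.

\emph{Step 3: a heavy cell stays positive.} For $i\ge1$ put $\ell_i=\ell_0(2\beta)^{-i}$. Let $t_i$ be the first time in $(t_0,K\tau]$ at which $\underline w=\ell_i$, if there is one. We claim that
\begin{equation}\label{eq:mean}
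\bar w(t_i)\le\beta\ell_i .
\end{equation}
Otherwise there is a small $\epsilon>0$ such that $\ell_i+\epsilon<\sigma$ and $\bar w>\beta(\ell_i+\epsilon)$ on $[t_i-\epsilon,t_i]\subset(t_0,t_i]$. On this interval \eqref{eq:basic} shows that $\dot w(a)>0$ whenever $a\in\mathcal C$ and $w(a)\le\ell_i+\epsilon$. Then $\underline w(t_i)\ge\min\{\underline w(t_i-\epsilon),\ell_i+\epsilon\}>\ell_i$, a contradiction.

Now consider
\[
\mathcal N(\ell,t):=\int_\Omega\Big(1-\frac{w(a,t)}\ell\Big)_+d\mu(a),\qquad n_i:=\mathcal N(\ell_i,t_i)\quad(i\ge0).
\]
Since $k$ is symmetric, $\mathcal N$ is non-increasing in $t$. The integrand of $n_i$ vanishes on $\mathcal H\cup\mathcal C$; in particular $n_0\le(K-1)m$. If $t_{i+1}$ exists, then by \eqref{eq:mean},
\begin{align*}
n_i\ge\mathcal N(\ell_i,t_{i+1})
&\ge\int_{\mathcal C}\Big(1-\frac{w(a,t_{i+1})}{\ell_i}\Big)d\mu
+\int_{\Omega\setminus\mathcal C}\Big(1-\frac{w(a,t_{i+1})}{\ell_{i+1}}\Big)_+d\mu\\
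&\ge m\Big(1-\frac{\beta\ell_{i+1}}{\ell_i}\Big)+n_{i+1}=\frac m2+n_{i+1}.
\end{align*}
Since $n_i\ge0$, the time $t_{2K-1}$ does not exist. Therefore $\underline w>\ell_{2K-1}\ge\theta\sigma$ on $[t_0,K\tau]$, and \eqref{eq:ind} follows.
\end{proof}

\begin{rem}
Step 3 says that a cell can be drained only by filling up cells which are not heavier, and there are few of those. This is close in spirit to the cut-balance arguments for finitely many agents in \cite{HT}.
\end{rem}

\section{Unidirectional flows must align}\label{sec:rate}

We now prove theorem \ref{thm:rate}. By Galilean invariance we assume $\int v\,d\mu=0$, so that $|v|\le V$. Let $X(a,t)\in\R$ be a continuous lift of $x_1(a,t)$. Put $\Phi(\xi,y):=\int_0^\xi\phi(r,y)\,dr$. As $y(a)$ is constant and $\phi$ is even, the alignment force is a time derivative, and
\begin{equation}\label{eq:first}
v(a,t)-\int_\Omega\Phi\big(X(b,t)-X(a,t),\,y(b)-y(a)\big)\,d\mu(b)\quad\text{is independent of }t .
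\end{equation}

\subsection{Displacements are bounded}

\begin{lem}\label{lem:disp}
There are $C_0,\kappa,V_*,B>0$, depending only on $n,\lambda,\Lambda,r_0,\nu$, such that
\begin{equation}\label{eq:Vstar}
V(t)\le C_0V_0e^{-\kappa t}+V_* .
\end{equation}
Moreover, if $V(t_*)\le2V_*$, then $|X(a,t)-X(a,t')|\le B$ for all $a$ and all $t,t'\ge t_*$.
\end{lem}

\begin{proof}
Let $\bar\phi(y)=\int_0^1\phi(r,y)\,dr$ and
\[
\mathcal Lg(a):=\int_\Omega\bar\phi\big(y(b)-y(a)\big)\big(g(b)-g(a)\big)\,d\mu(b).
\]
We have $\bar\phi\le\Lambda$, and $\bar\phi(y)\ge\lambda r_0$ for $|y|\le r_0/2$. By \eqref{eq:T}, lemma \ref{lem:chain} applies with the columns as cells, and gives $\osc e^{t\mathcal L}g\le C_0e^{-\kappa t}\osc g$.

Fix $t'\ge0$ and let $Y=X(t)-X(t')$ for $t\ge t'$. The integral of $\phi(\cdot,y)-\bar\phi(y)$ over any interval is at most $\Lambda$ in absolute value. Hence \eqref{eq:first} gives
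\[
\dot Y=v(t')+\mathcal LY+E,\qquad |E|\le\Lambda,\qquad Y(t')=0 .
\]
Since $Y$ has mean zero, Duhamel's formula yields
\[
|Y|\le\osc Y\le\frac{C_0}\kappa\big(V(t')+2\Lambda\big).
\]
As $V$ is non-increasing, this is the second claim, with $B=2C_0(V_*+\Lambda)/\kappa$. Differentiating Duhamel's formula with $t'=0$, we find
\[
v(t)=e^{t\mathcal L}v(0)+E(t)+\int_0^t\mathcal Le^{(t-r)\mathcal L}E(r)\,dr .
\]
Since $|\mathcal Lg|\le\Lambda\osc g$, we obtain \eqref{eq:Vstar} with $V_*=2\Lambda+4C_0\Lambda^2/\kappa$.
\end{proof}

\subsection{Alignment of averaged velocities}\label{sec:avg}
By lemma \ref{lem:disp}, no agent can move at nearly the top speed for long. This does not yet force the top speed to drop, since it could be handed from one group of agents to another. The next proposition rules out such a relay.

\begin{prop}\label{prop:drop}
Suppose that $|v(a,0)|\le A$ and $|X(a,t)-X(a,t')|\le B$ for all $a$ and all $t,t'\ge0$. Then
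\[
|v(a,L/A)|\le(1-\eta)A\qquad\text{for all }a\in\Omega,
\]
where $L>0$ and $\eta\in(0,1)$ depend only on $n,r_0,\Lambda/\lambda,B$.
\end{prop}

\begin{proof}
By the maximum principle $|v|\le A$ for all time. Set
\[
\tau:=\frac{r_0}{8KA},\qquad J:=\Big\lceil\frac{32KB}{r_0}\Big\rceil,\qquad
h_*:=\frac{J\tau}2=\frac{Jr_0}{16KA}\ge\frac{2B}A .
\]
Let $w_0:=A-v\ge0$. For $0<h\le h_*$ and $t\ge h$ define
\[
w_h(a,t):=\frac1h\int_{t-h}^tw_0(a,r)\,dr=A-\frac{X(a,t)-X(a,t-h)}h,
\]
and for $0\le h\le h_*$ put $\omega(h,t):=\inf_aw_h(a,t)$.

\emph{Step 1: the equation for $w_h$.} Subtract \eqref{eq:first} at the times $t$ and $t-h$. We find that $w_h$ solves \eqref{eq:lin} with the kernel
\[
k_h(a,b,t)=\int_0^1\phi\Big(x(b,t)-x(a,t)+\vartheta h\big(w_h(b,t)-w_h(a,t)\big)\be\Big)\,d\vartheta .
\]
This also holds for $h=0$. The kernel is symmetric because $\phi$ is even, and $0\le k_h\le\Lambda$. In particular $\omega(h,t)$ is non-decreasing in $t$. Since $|w_h(b)-w_h(a)|\le2A$, assumption \eqref{eq:H} gives
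\begin{equation}\label{eq:kh}
k_h(a,b,t)\ge\lambda\min\Big\{1,\frac{r_0}{4Ah_*}\Big\}=\lambda\min\Big\{1,\frac{4K}J\Big\}
\quad\text{if }|x(a,t)-x(b,t)|\le\frac{r_0}2 .
\end{equation}

\emph{Step 2: shortening the average.} Let $0\le h\le h_*-\tau/2$ and $t\ge h_*$. We claim that
\begin{equation}\label{eq:short}
\omega(h,t+K\tau)\ge\frac c4\,\omega\Big(h+\frac\tau2,\,t\Big),
\end{equation}
where $c\in(0,1)$ depends only on $K$, $J$ and $\Lambda/\lambda$.

Take the cells $\mathcal C_j=\{a:x(a,t)\in Q_j\}$. During $[t,t+K\tau]$, two agents of the same cell stay within a distance $r_0/8+2AK\tau\le r_0/2$. By \eqref{eq:kh}, lemma \ref{lem:key} applies to $w_h$ on this interval. It remains to bound the time averages of $w_h$ from below.

Let $t'\ge t$ and $h>0$. If $r$ lies in the interval $I=[t'-h+\frac\tau4,\,t'+\frac{3\tau}4]$, then $[r,r+h]\cap[t',t'+\tau]$ has length at least $\min\{h,\frac\tau4\}$. Moreover $|I|=h+\frac\tau2$. By Fubini's theorem,
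\[
\int_{t'}^{t'+\tau}w_h(a,r)\,dr\ge\min\Big\{1,\frac\tau{4h}\Big\}\int_Iw_0(a,r)\,dr
\ge\frac\tau4\,w_{h+\tau/2}\Big(a,t'+\frac{3\tau}4\Big)\ge\frac\tau4\,\omega\Big(h+\frac\tau2,t\Big).
\]
The same bound holds for $h=0$, since then $I\subset[t',t'+\tau]$. This proves \eqref{eq:short}.

\emph{Step 3: iteration.} The bound on displacements gives $\omega(h_*,h_*)\ge A-B/h_*\ge A/2$. Applying \eqref{eq:short} $J$ times,
\[
\omega(0,\,h_*+JK\tau)\ge\Big(\frac c4\Big)^J\frac A2=:\eta A .
\]
Thus $v\le(1-\eta)A$ at the time $L/A$, where $L:=A(h_*+JK\tau)=Jr_0(\frac1{16K}+\frac18)$. The same argument applied to $A+v$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:rate}]
Let $t_*\ge0$ be the first time at which $C_0V_0e^{-\kappa t_*}\le V_*$. By lemma \ref{lem:disp}, $V(t_*)\le2V_*$ and displacements after $t_*$ are bounded by $B$. Define
\[
A_i=2V_*(1-\eta)^i,\qquad t_0=t_*,\qquad t_{i+1}=t_i+L/A_i .
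\]
Proposition \ref{prop:drop} gives, by induction, $|v|\le A_i$ for $t\ge t_i$. For $t\in[t_i,t_{i+1}]$ we have $t-t_*\le\sum_{l\le i}L/A_l\le L/(\eta A_i)$. Therefore
\[
V(t)\le\frac{2L}{\eta(t-t_*)}\le\frac{4L}{\eta t}\qquad\text{for }t\ge2t_*,\ t>0 .
\]
If $0<t<2t_*$, then $V_*=C_0V_0e^{-\kappa t_*}$, and \eqref{eq:Vstar} gives $V(t)\le2C_0V_0e^{-\kappa t/2}$.
\end{proof}

\subsection{The rate cannot be improved}

\begin{proof}[Proof of proposition \ref{prop:sharp}]
Choose $z\in\T$ and $0<\delta\le r_0/4$ so that $\phi=0$ on $[z-4\delta,z+4\delta]$. By \eqref{eq:H}, $|z|>4\delta$. Place a mass $\frac12$ in $[-\delta,\delta]$ with velocity $\epsilon$, and a mass $\frac12$ in $[z-\delta,z+\delta]$ at rest. Each may be a single agent or a smooth bump. The two groups move rigidly and do not interact until the time $t=2\delta/\epsilon$. At that time $V(t)\ge\epsilon=2\delta/t$, and $\epsilon>0$ is arbitrary.

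In the hydrodynamic case take $u_0=\epsilon\chi$, where $0\le\chi\le1$ is smooth, equals $1$ on $[-\delta,\delta]$ and is supported in $[-2\delta,2\delta]$. On the support of $\chi$ we have $\phi*\rho_0\ge\lambda/2$. Hence $e_0\ge0$ everywhere if $\epsilon$ is small, and the strong solution is global.
\end{proof}

\begin{rem}
Nor can the exponent be improved, for all kernels at once, by letting the constant depend on the solution. Take $\phi(x)=(R-|x|)_+^q$ near $|x|=R<\frac12$, with $q\ge2$, and $\phi=0$ for $|x|>R$. Two agents of equal mass have a solution whose separation $r<R$ obeys $\dot r=(R-r)^{q+1}/(q+1)$. For this solution $V(t)\sim t^{-1-1/q}$, and $q$ is arbitrary.
\end{rem}

\section{Sub-critical non-vacuum data align fast}\label{sec:fast}

\subsection{General considerations}
Once the mass is spread over all the cubes and $V$ is small, the scheme of \cite{TT} takes over. In this subsection the flow need not be unidirectional. Set
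\[
p(a,t):=\int_\Omega\phi\big(x(a,t)-x(b,t)\big)\,d\mu(b).
\]
For a strong solution, $M=\nabla_a\bv\,(\nabla_ax)^{-1}$ is the gradient $\nabla\bu$ along a particle path. Differentiating \eqref{eq:lag} in $a$ gives the Riccati equation
\begin{equation}\label{eq:ric}
\dot M=-M^2-pM+R,\qquad |R|\le\|\nabla\phi\|_{L^\infty}V(t),
\end{equation}
where $R=\int(\bv(b)-\bv(a))\otimes\nabla\phi(x(a)-x(b))\,d\mu(b)$ and $|\cdot|$ is the operator norm.

\begin{prop}\label{prop:basin}
For each $m>0$ there are $\epsilon,\kappa,C_0>0$, depending only on $n,\phi,m$, with the following property. Let $\Omega$ be partitioned into sets $\mathcal C_1,\dots,\mathcal C_K$ of mass at least $m$. Suppose that at some time $T$ we have $V(T)\le\epsilon$, and
\[
|x(a,T)-x(b,T)|\le r_0/2\quad\text{if }a\in\mathcal C_i,\ b\in\mathcal C_j\text{ and }Q_i,Q_j\text{ are neighbors.}
\]
\begin{enumerate}
\item[(i)] For $t\ge T$ we have $V(t)\le C_0e^{-\kappa(t-T)}V(T)$ and $p\ge\gamma:=\lambda m$.
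\item[(ii)] If moreover the solution is a strong solution of \eqref{eq:euler} on $[0,T]$ and $|\nabla\bu(\cdot,T)|\le\gamma/4$, then it is strong for all time, and $\|\nabla\bu(t)\|_{L^\infty}$ decays exponentially.
\end{enumerate}
\end{prop}

\begin{proof}
As long as $\int_T^tV\le r_0/2$, agents of neighboring cells stay within a distance $r_0$. Then $p\ge\gamma$, and lemma \ref{lem:chain} applies to $\xi\cdot\bv$ for every unit vector $\xi$. This gives the stated decay of $V$. Choose $\epsilon$ so that
\[
C_0\epsilon/\kappa\le r_0/4,\qquad \|\nabla\phi\|_{L^\infty}C_0\epsilon\le\gamma^2/8 .
\]
Then $\int_T^tV$ never reaches $r_0/2$, and (i) follows.

By \eqref{eq:ric}, $|M|$ obeys the majorant inequality $\frac d{dt}|M|\le|M|^2-\gamma|M|+|R|$, with $|R|\le\gamma^2/8$. The right side is negative when $|M|=\gamma/2$, so $|M|\le\gamma/2$ for $t\ge T$. Since $\partial_t\nabla_ax=M\nabla_ax$, the Jacobian never vanishes. Thus $x(\cdot,t)$ is a local diffeomorphism homotopic to the identity, hence a diffeomorphism. Finally $\frac d{dt}|M|\le-\frac\gamma2|M|+|R|$, and $|R|$ decays exponentially by (i).
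\end{proof}

\subsection{Proof of theorem \ref{thm:fast}}
Let $\mathcal J=\partial_{a_1}X$ be the Jacobian of the flow. Differentiating \eqref{eq:first} with respect to $a_1$ gives
\begin{equation}\label{eq:J}
\dot{\mathcal J}=e_0-p\mathcal J,\qquad \mathcal J(0)=1 .
\end{equation}
So $\mathcal J\ge e^{-\Lambda t}$, and the strong solution is global. Along particle paths we have $\rho=\rho_0/\mathcal J$ and $e:=\partial_1u+\phi*\rho=e_0/\mathcal J$. Consequently
\begin{equation}\label{eq:eQ}
\phi*\rho\le Q\rho-\partial_1u\qquad\text{on }\T^n\times[0,\infty).
\end{equation}
Note that $Q\ge\int e_0=\int\phi\ge\lambda s^n$. Hence $q:=\lambda s^n/Q\le1$.

\emph{Step 1: the mass fills every cube.} Let $m_i(t)$ be the mass in $Q_i$. If $Q_j$ is a neighbor of $Q_i$, then $\phi*\rho\ge\lambda m_j$ on $Q_i$. Also $|\int_{Q_i}\partial_1u|\le s^{n-1}V$. Integrating \eqref{eq:eQ} over $Q_i$ gives $\lambda s^nm_j\le Qm_i+s^{n-1}V$, and therefore
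\[
m_i\ge q\,m_j-\frac V{\lambda s}.
\]
Some cube has mass at least $1/K$, and every other cube is reached from it in at most $K$ steps. It follows that
\begin{equation}\label{eq:thick}
\min_im_i(t)\ge m:=\frac{q^K}{2K}\qquad\text{whenever }V(t)\le\frac{\lambda sm}K .
\end{equation}

\emph{Step 2: fast alignment.} Since $\rho_0>0$, condition \eqref{eq:T} holds, and $V(t)\to0$ by theorem \ref{thm:rate}. By \eqref{eq:thick}, proposition \ref{prop:basin}(i) applies at any large time $T$, with $\mathcal C_j=\{a:x(a,T)\in Q_j\}$. So $V$ decays exponentially, at a rate which depends only on $n,\phi,Q$, and $p\ge\gamma$ for $t\ge T$. By \eqref{eq:J}, $\mathcal J\to0$ along any path on which $e_0=0$.

\emph{Step 3: the gradient.} Assume $e_0>0$. By \eqref{eq:J} and $p\ge\gamma$, the Jacobian is bounded above, uniformly in $a$ and $t$. Hence $e=e_0/\mathcal J\ge\gamma_1$ for some $\gamma_1>0$. Only the first row $g=\nabla u$ of $M$ is non-zero, and \eqref{eq:ric} reads
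\[
\dot g=-(\partial_1u+p)g+R_1=-e\,g+R_1,\qquad |R_1|\le\|\nabla\phi\|_{L^\infty}V(t).
\]
Thus $\nabla u$ decays exponentially. Since $\partial_t\nabla_ax=M\nabla_ax$, the maps $x(\cdot,t)-t\bar\bv$ converge in $C^1$, and their Jacobians stay bounded away from zero. The limit is a diffeomorphism, and the push-forward of $\rho_0$ under it is the limiting profile. \qed

\subsection{Proofs of the corollaries}
Let $m$ be as in \eqref{eq:thick}, and let $\epsilon$ and $\gamma$ be given by proposition \ref{prop:basin} for the mass $m/2$.

\begin{proof}[Proof of corollary \ref{cor:open}]
By theorem \ref{thm:fast} there is $T$ at which the reference solution has $V(T)\le\epsilon/2$, $|\nabla\bu(\cdot,T)|\le\gamma/8$, and mass at least $m$ in each cube. Let $\mathcal C_j=\{a:x(a,T)\in Q_j\}$.

As $\delta\to0$, Gr\"onwall's inequality shows that the perturbed solution $(\tilde x,\tilde\bv)$ of \eqref{eq:lag} converges uniformly to $(x,\bv)$ on $\T^n\times[0,T]$. Since $\nabla\phi$ is uniformly continuous, the coefficients of the linear equations for $(\nabla_a\tilde x,\nabla_a\tilde\bv)$ converge uniformly too. Hence the convergence holds in $C^1$ with respect to $a$.

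For small $\delta$ the perturbed solution is therefore strong on $[0,T]$. The sets $\mathcal C_j$ have $\tilde\rho_0$-mass at least $m/2$, and the other hypotheses of proposition \ref{prop:basin} hold as well. Both of its conclusions apply.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:mf}]
We work in the frames in which the mean velocities vanish. Use an optimal coupling of $f_0^N$ and $f_0$ as a common space of labels. Since $\phi$ is Lipschitz and the velocities are bounded, Gr\"onwall's inequality gives the usual estimate
\begin{equation}\label{eq:finite}
W_1(f_t^N,f_t)\le Ce^{Ct}\,W_1(f_0^N,f_0),
\end{equation}
cf.\ \cite{HL}. As $\rho(t)$ is absolutely continuous, the masses of the columns and of the cubes converge at each fixed time. In particular, \eqref{eq:T} holds for all large $N$ with the same $\nu$.

By theorem \ref{thm:rate} and \eqref{eq:thick}, we can fix $T$ such that $V^N(T)\le\epsilon$ for all large $N$, and $\rho(T)$ has mass at least $m$ in each cube. For large $N$, the measure $f^N_T$ then has mass at least $m/2$ in each cube. Proposition \ref{prop:basin}(i) gives $V^N(t)\le Ce^{-\kappa t}$, uniformly in $N$.

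All speeds are bounded by the velocity diameter. Hence, for $t\ge T'$,
\[
W_1(f^N_t,f^N_{T'})+W_1(f_t,f_{T'})\le Ce^{-\kappa T'} .
\]
Together with \eqref{eq:finite} on $[0,T']$, this yields $\limsup_N\sup_tW_1(f_t^N,f_t)\le Ce^{-\kappa T'}$. We conclude by letting $T'\to\infty$.
\end{proof}

\end{document}
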